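\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Examples}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dS}{\mathrm{dS}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Geodesic KMS states and\\ a converse to the Gibbons--Hawking effect}
\author{Claude}
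\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In de Sitter space every freely falling observer perceives the vacuum as a
heat bath. We show that this property characterizes de Sitter space.
Let $M$ be a smooth, timelike complete Lorentzian manifold of dimension
$d\geq 3$, carrying a scalar quantum field. If all inertial detectors
have the same non-trivial thermal response, at inverse temperature
$\beta<\infty$, then $M$ is de Sitter space of radius $\beta/2\pi$ and the
two-point function is de Sitter invariant. No isometries, asymptotics,
analyticity or field equations are assumed. The same conclusion holds
if a local field and its gradient satisfy the KMS condition along every
timelike geodesic, at a temperature that may depend on the geodesic.
For Klein--Gordon fields on Einstein spacetimes, thermality of each
detector response already forces constant curvature.
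\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:1}

A heat bath in Minkowski space has a rest frame, and only observers at rest
in this frame find it in equilibrium. Gibbons and Hawking discovered that
de Sitter space behaves differently (\cite{GH77}). If its radius is $1/H$,
then a detector on \emph{any} timelike geodesic responds to the vacuum as to a
heat bath of temperature $H/2\pi$, and the response is the same for all
geodesics. The effect extends to interacting fields (\cite{BEM98}), and
Borchers and Buchholz took it, under the name \emph{geodesic KMS
property}, as the defining feature of a de Sitter vacuum (\cite{BB99}).
As a condition on correlations along geodesics it makes sense on every
spacetime. This raises the converse question:
\emph{which spacetimes carry a state that is in thermal equilibrium for all
inertial observers?} We prove that de Sitter space is the only one.

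By a \emph{spacetime} we mean a connected, time-oriented, smooth Lorentzian
manifold $(M,g)$ of signature $(-,+,\ldots,+)$ and dimension $d=n+1\geq2$
whose timelike geodesics are complete. We write $\pi\colon SM\to M$ for the
bundle of future directed unit timelike vectors, and $\gamma_u\colon\R\to M$
for the geodesic with initial velocity $u\in SM$. A \emph{two-point
function} is a distribution $W\in\cD'(M\times M)$ with the following properties:
\begin{itemize}
\item[(Pos)] {\bf Positivity:} $W(\bar\varphi\otimes\varphi)\geq0$ for
$\varphi\in C_c^\infty(M)$.
\item[(Reg)] {\bf Regularity:} If $(x,k;x',k')$ lies in the wave front set
of $W$, then each of the covectors $k,k'$ is causal or zero.
\end{itemize}
The example to keep in mind is $W(x,y)=\la\Omega,\phi(x)\phi(y)\Omega\ra$ for a
hermitian scalar field $\phi$, which may be interacting or composite.
Condition (Reg) is a weak form of the microlocal spectrum condition
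(\cite{BFK96}). It allows us to restrict $W$ to timelike curves.

We call a distribution $w$ on $\R$ \emph{$\beta$-thermal}, $0<\beta<\infty$, if
\begin{equation}\label{eq:thermal}
w(\tau)=\int_\R e^{i\omega\tau}\,d\rho(\omega)
\quad\mbox{ with }\quad \check\rho=e^{-\beta\omega}\rho,
\end{equation}
where $\rho$ is a positive tempered measure and $\check\rho$ is its image under
$\omega\mapsto-\omega$. If $w$ is the correlation of the field along a
world line, then $\rho$ gives the transition rates of an
Unruh--DeWitt detector, and \eqref{eq:thermal} expresses detailed balance.
We study the following conditions on $W$:
\begin{itemize}
\item[(Loc)] {\bf Locality:} Every point has a convex neighborhood in which
$W(x,y)=W(y,x)$ for spacelike separated $x,y$.
\item[(Th)] {\bf Thermal response:} For every $u\in SM$ we have
$W(\gamma_u(s),\gamma_u(t))=w_u(t-s)$, where $w_u$ is $\beta(u)$-thermal for some
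$\beta(u)\in(0,\infty)$. At least one $w_u$ is not constant.
\item[(Un)] {\bf Universal thermal response:} (Th) holds and $w_u$ does not
depend on $u$.
\item[(KMS)] {\bf Geodesic KMS condition:} (Th) holds and extends to the gradient
of the field in the following sense. Let $e_1,\ldots,e_n$ be a parallel
orthonormal frame of $\dot\gamma_u^\perp$, and put $D_0=1$, $D_j=\nabla_{e_j}$.
Then
\[ ((D_i\otimes D_j)W)(\gamma_u(s),\gamma_u(t))
=\int_\R e^{i\omega(t-s)}\,d\rho_{ij}(\omega),
\qquad \check\rho_{ji}=e^{-\beta(u)\omega}\rho_{ij}, \]
for tempered measures $\rho_{ij}$, $0\leq i,j\leq n$, depending on $u$.
\end{itemize}
No regularity of the function $\beta$ is required. The Bunch--Davies state of a
massive free field on de Sitter space satisfies all four conditions, and (Un)
is the effect found by Gibbons and Hawking. Our main result is the converse.

\begin{thm}\label{thm:main}
Let $W$ be a two-point function on a spacetime $M$ of dimension $d\geq3$.
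Suppose that {\rm(Un)} holds, or that {\rm(KMS)} and {\rm(Loc)} hold.
Then $\beta$ is constant, $M$ is isometric to de Sitter space $\dS^d$ of
radius $\beta/2\pi$, and $W$ is invariant under $\SO_{1,d}(\R)_e$.
\end{thm}

Thus the metric, the topology, the symmetry of $W$ and the relation
between temperature and curvature all follow from thermal equilibrium.
The core of the proof is local in the space of geodesics and works for
$d\geq2$: if an open set of geodesics has a common thermal response, then the
curvature along them equals $(2\pi/\beta)^2$ (Theorem~\ref{thm:local}).

For Hadamard states of Klein--Gordon fields we also treat the weakest
condition (Th). It implies that $\Ric(k,k)$ is a non-negative constant along
every null geodesic. If this constant vanishes for an open set of null
geodesics, as it does on every Einstein spacetime, then $M$ has constant
curvature. If $M$ is also simply connected and globally hyperbolic, then the
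conclusion of Theorem~\ref{thm:main} holds (Theorem~\ref{thm:kg}). We have not
been able to remove the assumption on $\Ric$ from this additional result; see
Problem~\ref{prob:1}.

The earlier model independent results known to us start from a given group of
isometries. On de Sitter space, the value of the temperature was derived
from local stability by Narnhofer, Peter and Thirring (\cite{NPT96}), from
a weak spectral condition by Bros, Epstein and Moschella (\cite{BEM98}),
and from the geodesic KMS property by Borchers and Buchholz (\cite{BB99}).
Strich extended the last argument to other spacetimes by relating $\beta$ to
structure constants of the isometry group (\cite{St08}). For free fields,
Kay and Wald proved thermality in the presence of a bifurcate Killing
horizon (\cite{KW91}). In the converse direction, the closest work is that of
Blommaert, Kudler-Flam and Urbach (\cite{BKU25}). They argue on physical
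grounds that an asymptotically de Sitter spacetime with a KMS state on a world
line must be de Sitter space, treating FLRW metrics by the operator product
expansion. Creminelli, Gamb\'in Egea and Riccardi show in examples that the KMS
property is generally lost in inflationary models (\cite{CGR26}). If $W$ solves
a wave equation, then (Un) is related to harmonic Lorentzian manifolds, which
have constant curvature by a theorem of Lichnerowicz and Walker (\cite{LW45}).
No such equation is available in Theorem~\ref{thm:main}, and positivity takes
its place.

We now describe the method. Along a thermal geodesic, the vectors
$\phi(\gamma(t))\Omega$ are distributional boundary values of a Hilbert space
valued holomorphic map on a strip of width $\beta/2$. For this description of
KMS vectors, including the polynomial growth at the boundary and the symmetry
about the middle line, see \cite[\S\S2.2, 2.3]{FNO23}. We show that derivatives
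along Jacobi fields extend to the same strip. This continues the
quotient $f$ of two fundamental solutions of the Jacobi equation, although the
metric is only smooth. The matrix $f$ is the one used by Lempert and Sz\H{o}ke to
describe adapted complex structures (\cite{LS91}). As in their work, $\Im f>0$
leads to a one-sided curvature bound. The new point is that the KMS symmetry
provides an estimate in the opposite direction. It shows that the defect
in the Schwarz--Pick inequality for $f$ is a subharmonic function that is too
small to be non-zero.

Section~\ref{sec:2} contains the analytic preliminaries. In
Section~\ref{sec:3} we prove Theorem~\ref{thm:main} under (Un), and in
Section~\ref{sec:4} we show that (KMS) and (Loc) imply (Un). Klein--Gordon
fields are treated in Section~\ref{sec:5}. Section~\ref{sec:6} contains examples
showing the role of the hypotheses.

\vspace{3mm}
\noindent{\bf Notation:}
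\begin{itemize}
\item $\cS_r=\{z\in\C\colon 0<\Im z<r\}$ for $0<r\leq\infty$.
\item Scalar products on Hilbert spaces are linear in the second argument.
\item Vectors normal to a timelike geodesic $\gamma$ are identified with
elements of $\R^n$ by a parallel orthonormal frame, and $\xi\cdot\eta$ denotes the
standard bilinear form.
\item $R(t)$ is the symmetric matrix in the Jacobi equation $\ddot\xi+R\xi=0$
along $\gamma$. In constant curvature $K$ we have $R=-K\1$.
\item $t\mapsto A(t,s)$ is the matrix solution of the Jacobi equation with
$A(s,s)=0$ and $\partial_tA(t,s)|_{t=s}=\1$.
\end{itemize}

\section{Holomorphic extensions along geodesics}
\label{sec:2}

In this section we collect the properties of thermal distributions, restrict
two-point functions to families of geodesics, and prove the extension lemma on
which Section~\ref{sec:3} rests.

\subsection{Thermal distributions}

A holomorphic map $F$ on $\cS_r$ has the \emph{boundary value} $T$ on an open
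interval if $\|F(t+iy)\|$ grows at most like a power of $1/y$, locally uniformly
in $t$, and $F(\cdot+iy)\to T$ as distributions for $y\to0$.
We use the following standard facts (cf.\ \cite[\S3.1]{Ho90}).
If $T$ vanishes on a non-empty open set, then $F=0$, and the same holds on
a product of two strips. We refer to this as \emph{boundary uniqueness}.
If $T$ is continuous on an open interval, then $F$ extends continuously to it.

\begin{lem}\label{lem:thermal}
Let $w$ be $\beta$-thermal and not constant.
\begin{itemize}
\item[\rm(a)] $w$ is the boundary value of a holomorphic function on $\cS_\beta$
with $w(i\beta-\tau)=w(\tau)$. The support of $w'$ is $\R$.
\item[\rm(b)] The function $\psi(y):=-iw'(2iy)$ on $(0,\beta/2)$ satisfies
$\psi(\beta/2-y)=-\psi(y)$. It is positive on $(0,\beta/4)$ and bounded there by
a constant times a power of $1/y$. Further, $\kappa:=-w''(i\beta/2)>0$ and
$\psi'(\beta/4)=-2\kappa$.
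\item[\rm(c)] $w$ is not even on any neighborhood of $0$.
\end{itemize}
\end{lem}

\begin{proof}
Both $\rho$ and $e^{-\beta\omega}\rho$ are tempered, so that the integral in
\eqref{eq:thermal} converges on $\cS_\beta$. With boundary uniqueness this gives (a).
As $w$ is not constant, $\rho((0,\infty))>0$. Now (b) follows from
\[ \psi(y)=\int_{(0,\infty)}\omega\big(e^{-2y\omega}-e^{-(\beta-2y)\omega}\big)\,d\rho(\omega),
\qquad \kappa=\int_\R\omega^2e^{-\beta\omega/2}\,d\rho(\omega). \]
If $w$ is even near $0$, then it is there a boundary value from both half planes,
hence analytic. A positive definite distribution that is analytic near $0$ is
analytic on $\R$. So $w$ is even on $\R$, and
$(1-e^{-\beta\omega})\rho=0$. This contradicts $\rho((0,\infty))>0$.
\end{proof}

\begin{lem}\label{lem:bounded}
A family of positive definite distributions on $\R$ that is bounded in
$\cD'(I)$ for some open interval $I\ni0$ is bounded in $\cS'(\R)$.
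\end{lem}

\begin{proof}
Choose $h\in C_c^\infty(I)$ such that $\hat h(\omega):=\int h(t)e^{i\omega t}\,dt$
is non-negative, and $\geq1$ on $[-1,1]$. Apply the distributions to
$e^{-i\omega_0t}h(t)$. The Banach--Steinhaus Theorem yields a uniform bound
$\rho([\omega_0-1,\omega_0+1])\leq C(1+|\omega_0|)^k$ for their spectral measures.
\end{proof}

\subsection{Families of geodesics}
\label{subsec:families}

By (Pos), there is a distribution $X$ on $M$ with values in a Hilbert space $\cH$
such that $W(x,y)=\la X(x),X(y)\ra$. The map
\[ \Gamma\colon SM\times\R\to M,\qquad \Gamma(u,t)=\gamma_u(t), \]
is a submersion. A non-zero causal covector does not annihilate a timelike vector.
By (Reg), no covector in the wave front set of $(\Gamma\times\Gamma)^*W$
therefore annihilates both time directions. It follows that
$W(\gamma_u(s),\gamma_{u'}(t))$ is a smooth function of $(u,u')$ with values in
$\cD'(\R^2)$, and the same holds for all derivatives of $W$
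(\cite[\S8.2]{Ho90}). An $\cH$-valued distribution with a smooth kernel of scalar
products is a smooth map. So we obtain $\cH$-valued distributions
$X_u=X\circ\gamma_u$ on $\R$ such that $u\mapsto X_u(h)$ is smooth for every test
function $h$.

Every normal Jacobi field $\xi$ along $\gamma_u$ is the variation field of a smooth
curve $u(\eps)$ in $SM$. By the chain rule,
\begin{equation}\label{eq:Xxi}
X_\xi:=\partial_\eps X_{u(\eps)}\big|_{\eps=0}=(\nabla_\xi X)\circ\gamma_u.
\end{equation}

The map $\Psi(u,\tau):=(\pi(u),\gamma_u(\tau))$ is a local diffeomorphism into
$M\times M$ for small $\tau>0$, and
$(\gamma_u(s),\gamma_u(t))=\Psi(\dot\gamma_u(s),t-s)$. Suppose that
$W(\gamma_u(s),\gamma_u(t))=w_u(t-s)$ for all $u$ in an open set that is invariant
under the geodesic flow. Since pullback by a surjective submersion is injective,
we then have on this set
\begin{equation}\label{eq:Psi}
(\Psi^*W)(u,\tau)=w_u(\tau)
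\end{equation}
wherever $\Psi$ is a local diffeomorphism. The same argument applies to derivatives
of $W$.

\subsection{An extension lemma}

Derivatives with respect to a real parameter need not inherit bounds in a strip.
The following lemma obtains their holomorphic extension by interpolation.

\begin{lem}\label{lem:ext}
Let $w$ be $\beta$-thermal, and let $(X_\eps)_{|\eps|\leq1}$ be $\cH$-valued
distributions on $\R$ with $\la X_\eps(s),X_\eps(t)\ra=w(t-s)$. Suppose that
$\eps\mapsto X_\eps(h)$ is smooth for every test function $h$. Then each $X_\eps$,
and also $X^{(1)}:=\partial_\eps X_\eps|_{\eps=0}$, is the boundary value of a
holomorphic map $\cS_{\beta/2}\to\cH$.
\end{lem}

\begin{proof}
The functions $\hat h$, $h\in C_c^\infty(\R)$, are dense in $L^2(\rho)$, so that
there are isometries $V_\eps\colon L^2(\rho)\to\cH$ with $V_\eps\hat h=X_\eps(h)$.
Put $e_z(\omega)=e^{i\omega z}$. Then $F_\eps(z):=V_\eps e_z$ is holomorphic on
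$\cS_{\beta/2}$ with boundary value $X_\eps$.

Fix $r>0$ and an integer $N\geq3$. Choose $c_0,\ldots,c_N$ with
$\sum_jc_jj^l=\delta_{l1}$ for $0\leq l\leq N$. By Taylor's formula and the
Banach--Steinhaus Theorem there are $k$ and $C$ such that
\begin{equation}\label{eq:taylor}
\Big\|\eps^{-1}\sum_jc_jX_{j\eps}(h)-X^{(1)}(h)\Big\|\leq C\eps^N\|h\|_{C^k}
\end{equation}
for $0<\eps\leq1/N$ and all $h$ supported in $(-r-1,r+1)$. Enlarging $k$, we may
assume that both terms extend continuously to such $h$ of class $C^k$, and that
$\hat h\in L^2(\rho+\check\rho)$ for $h\in C^k_c(\R)$.

For $h\in C_c^k((-1,1))$, the maps $F_\eps^h(z):=V_\eps(\hat he_z)$ are continuous on
$\overline{\cS_{\beta/2}}$, holomorphic in the interior, and bounded uniformly in
$\eps$. For real $t$ we have $F^h_\eps(t)=X_\eps(h(\cdot-t))$. Put
$G^h_\eps:=\eps^{-1}\sum_jc_jF^h_{j\eps}$. Then $G^h_\eps-G^h_{\eps/2}$ is
$O(\eps^{-1})$ on the strip, and $O(\eps^N)$ on $(-r,r)$ by \eqref{eq:taylor}.
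Let $\theta(z)$ be the harmonic measure of $(-r,r)$ in $\cS_{\beta/2}$. The Two
Constants Theorem yields
\[ \|G^h_\eps(z)-G^h_{\eps/2}(z)\|\leq C'\eps^{N\theta(z)-1}\leq C'\eps
\quad\mbox{ on }\quad \Omega_N:=\{\theta>2/N\}. \]
Hence $G^h_{2^{-l}}$ converges uniformly on $\Omega_N\cup(-r,r)$ for $l\to\infty$. The limit
$G^h$ is continuous, holomorphic on $\Omega_N$, and equals $X^{(1)}(h(\cdot-t))$ for
$t\in(-r,r)$.

Write $\delta_0=h_1^{(k+2)}+h_2$ with $h_1,h_2\in C^k_c((-1,1))$, where $h_1$ is a
cutoff of $t_+^{k+1}/(k+1)!$. Then $(-\partial_z)^{k+2}G^{h_1}+G^{h_2}$ is holomorphic
on $\Omega_N$ with boundary value $X^{(1)}$ on $(-r,r)$. The sets $\Omega_N$ are
connected, contain a one-sided neighborhood of $(-r,r)$, and exhaust the strip.
By boundary uniqueness, the maps obtained for different $N$ and $r$ fit together.
\end{proof}

\section{Universal thermal response}
\label{sec:3}

The main result of this section is the following local theorem. In
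Section~\ref{subsec:global} we derive the first half of Theorem~\ref{thm:main}
from it.

\begin{thm}\label{thm:local}
Let $W$ be a two-point function on a spacetime of dimension $d\geq2$, and let $w$ be
$\beta$-thermal and not constant. Suppose that
$W(\gamma_u(s),\gamma_u(t))=w(t-s)$ for all $u$ in an open subset $\cU\subseteq SM$.
Then, along each of these geodesics,
\[ R(t)=-H^2\1\quad\mbox{ for }\quad H:=2\pi/\beta. \]
\end{thm}

We may assume that $\cU$ is invariant under the geodesic flow. We fix $u\in\cU$ and
put $\gamma=\gamma_u$.

\subsection{Analytic continuation of Jacobi fields}

Choose a base point $t_0\in\R$, and let $P,Q$ be the matrix solutions of the Jacobi
equation with
\[ P(t_0)=\dot Q(t_0)=\1,\qquad \dot P(t_0)=Q(t_0)=0. \]
Near $t_0$ we put $f:=P^{-1}Q$. The constancy of Wronskians shows that $f$ is
symmetric with $f'=P^{-1}(P^{-1})^\top>0$. Therefore
\begin{equation}\label{eq:A}
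A(t,s)=P(t)\big(f(t)-f(s)\big)P(s)^\top.
\end{equation}
We combine the distributions \eqref{eq:Xxi} for the columns of $P$ and $Q$ into
distributions $X_P,X_Q$ with values in the linear maps $\C^n\to\cH$. By
Lemma~\ref{lem:ext}, they are boundary values of holomorphic maps $Z$ and $Z_Q$ on
$\cS_{\beta/2}$.

\begin{lem}\label{lem:f}
The function $f$ is analytic near $t_0$ and extends to a meromorphic function on
$\cS_{\beta/2}$ with values in the symmetric matrices. Away from its poles,
\begin{equation}\label{eq:key}
Z(\zeta)^*Z(z)\big(f(z)-\overline{f(\zeta)}\big)=w'(z-\bar\zeta)\,\1
\quad\mbox{ for }\quad z,\zeta\in\cS_{\beta/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $s<t$ be close to $t_0$. By \eqref{eq:Psi}, we have $W(x,y)=w(\tau(x,y))$ near
$(\gamma(s),\gamma(t))$, where $\tau(x,y)$ is the proper time of the short geodesic
from $x$ to $y$. If $v$ is its unit initial velocity, then $d_x\tau=g(v,\cdot)$.
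The first derivatives of $\tau$ in directions normal to $\gamma$ vanish. Moving
$y$ in a normal direction $\eta$ changes $v$ to first order by $A(t,s)^{-1}\eta$.
For normal Jacobi fields $\xi,\eta$ we thus obtain
\[ \la X_\xi(s),X_\eta(t)\ra=w'(t-s)\ \xi(s)\cdot A(t,s)^{-1}\eta(t). \]
With \eqref{eq:A}, this gives for $s<t$
\begin{equation}\label{eq:real}
\begin{split}
X_P(s)^*X_P(t)&=w'(t-s)\big(f(t)-f(s)\big)^{-1},\\
X_P(s)^*X_Q(t)&=w'(t-s)\big(f(t)-f(s)\big)^{-1}f(t).
\end{split}
\end{equation}

Let $I$ be a small open interval slightly to the left of $t_0$. For $h\in C_c^\infty(I)$,
the function
\[ L_h(t):=\int h(s)\,w'(t-s)\big(f(t)-f(s)\big)^{-1}\,ds \]
is smooth near $t_0$. We claim that $L_h(t_0)$ is invertible for some $h$.
Since $w'$ has full support, every linear functional that vanishes on the vector
space $\{L_h(t_0)\colon h\in C_c^\infty(I)\}$ also vanishes on the invertible matrices
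$(f(t_0)-f(s))^{-1}$, $s\in I$. So these matrices belong to that space, which proves
the claim.

Fix such an $h$. The holomorphic matrix functions $X_P(\bar h)^*Z(z)$ and
$X_P(\bar h)^*Z_Q(z)$ have the smooth boundary values $L_h$ and $L_hf$ near $t_0$.
Hence
\[ \big(X_P(\bar h)^*Z(z)\big)^{-1}X_P(\bar h)^*Z_Q(z) \]
is meromorphic on $\cS_{\beta/2}$ and extends continuously to a real neighborhood of
$t_0$, where it equals $f$. By Schwarz reflection, $f$ is analytic near $t_0$.
Symmetry is preserved under continuation, and \eqref{eq:key} follows from
\eqref{eq:real} by boundary uniqueness in $(\bar\zeta,z)$.
\end{proof}

The next lemma is the place where the KMS symmetry enters. We use $\psi$ and
$\kappa$ from Lemma~\ref{lem:thermal} and write $y=\Im z$.

\begin{lem}\label{lem:lower}
On $\cS_{\beta/4}$, the function $f$ is holomorphic, $Y:=\Im f$ is positive definite,
$f'$ is invertible, and
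\begin{equation}\label{eq:lower}
\frac{\det Y(z)}{|\det f'(z)|}\leq\Big(\frac{\psi(y)}{2\kappa}\Big)^n.
\end{equation}
\end{lem}

\begin{proof}
For $\zeta=z$, equation \eqref{eq:key} reads
\begin{equation}\label{eq:diag}
Z(z)^*Z(z)\,Y(z)=\tfrac12\psi(y)\1.
\end{equation}
So, away from the poles, $Y$ is positive definite for $y<\beta/4$ and negative definite
for $y>\beta/4$. For $v\in\R^n$, the function $v\cdot fv$ then has no poles off the line
$y=\beta/4$, and by polarization neither has $f$. By continuity, $f$ is real on this line.
With $z^\sharp:=\bar z+i\beta/2$ we obtain $f(z^\sharp)=\overline{f(z)}$.

Replacing $\zeta$ by $\zeta^\sharp$ in \eqref{eq:key} now gives
\[ Z(\zeta^\sharp)^*Z(z)\big(f(z)-f(\zeta)\big)=w'(z-\zeta+i\beta/2)\,\1. \]
We differentiate with respect to $z$ at $z=\zeta$ and find
\[ Z(z^\sharp)^*Z(z)f'(z)=-\kappa\1. \]
In particular $f'(z)$ is invertible. Both $Y$ and $\psi$ change sign under
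$z\mapsto z^\sharp$. By \eqref{eq:diag}, the Gram matrices $Z(z)^*Z(z)$ and
$Z(z^\sharp)^*Z(z^\sharp)$ are therefore both equal to $\frac12\psi(y)Y(z)^{-1}$.
The Cauchy--Schwarz inequality in $\Lambda^n\cH$ yields
\[ \frac{\kappa^n}{|\det f'(z)|}=\big|\det\big(Z(z^\sharp)^*Z(z)\big)\big|
\leq\frac{(\psi(y)/2)^n}{\det Y(z)}. \qedhere \]
\end{proof}

\subsection{Equality in the Schwarz--Pick inequality}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The hyperbolic metric of curvature $-1$ on $\cS_{\beta/4}$ has the density
$\lambda(y)=2H/\sin(2Hy)$. On this strip we put
\[ T:=\lambda^{-1}Y^{-1/2}f'\,Y^{-1/2}\quad\mbox{ and }\quad
p:=-\log|\det T|=\log\frac{\lambda^n\det Y}{|\det f'|}. \]

\noindent{\bf Step 1:} \emph{$p$ is non-negative and subharmonic.}
Fix $z_0$ and put $\varphi:=Y(z_0)^{-1/2}(f-\Re f(z_0))Y(z_0)^{-1/2}$. The Cayley
transform $(\varphi-i)(\varphi+i)^{-1}$ takes values in the contractions and vanishes
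at $z_0$. The Schwarz Lemma gives $\|\varphi'(z_0)\|\leq\lambda(\Im z_0)$.
So $\|T\|\leq1$ and $p\geq0$. Further, $\log|\det f'|$ is harmonic, and
\[ \Delta\log\lambda=\lambda^2,\qquad
\Delta\log\det Y=-\tr\big(Y^{-1}f'Y^{-1}\overline{f'}\big). \]
Hence $\Delta p=\lambda^2(n-\tr TT^*)\geq0$.

\smallskip
\noindent{\bf Step 2:} \emph{$p$ does not depend on $t_0$.}
Let $t_1$ be a base point close to $t_0$. The corresponding solutions are
$(P_1,Q_1)=(P,Q)S$ for a real symplectic block matrix $S=(S_{ij})$.
With $B:=S_{11}+fS_{21}$ we have $f_1=B^{-1}(S_{12}+fS_{22})$ near $t_1$, hence on the
strip. The usual rules for symplectic transformations,
\[ \Im f_1=B^{-1}Y(B^{-1})^*,\qquad f_1'=B^{-1}f'(B^{-1})^\top, \]
show that $f$ and $f_1$ define the same function $p$. So $p$ depends in a locally
constant way on $t_0$.

\smallskip
\noindent{\bf Step 3:} \emph{$p=0$.}
Near $t_0$, the function $f$ is analytic and real on $\R$ with $f'(t_0)=\1$. So
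$T(z)\to\1$ and $p(z)\to0$ for $z\to t_0$. By Step~2, $p$ tends to $0$ at every
real point. By \eqref{eq:lower},
\[ 0\leq p(z)\leq q(y):=n\log\frac{\lambda(y)\psi(y)}{2\kappa}. \]
For $y\to\beta/4$ we have $\lambda(y)\sim(\beta/4-y)^{-1}$ and
$\psi(y)\sim2\kappa(\beta/4-y)$, so that $q(y)\to0$. The extension of $p$ by zero is
therefore a continuous subharmonic function on $\C$. By Lemma~\ref{lem:thermal}(b),
$q(y)=O(\log(1/y))$ for $y\to0$, so that $q$ is integrable. The mean value
inequality on a disc of radius $r$ gives
\[ p(z)\leq\frac{2}{\pi r}\int_0^{\beta/4}q(y)\,dy. \]
Letting $r\to\infty$, we obtain $p=0$.

\smallskip
\noindent{\bf Step 4:} A contraction whose determinant has modulus one is unitary.
So $T$ is unitary. The Jacobi equation gives
$f(t_0+z)=z\1+\frac13z^3R(t_0)+O(z^4)$, with real Taylor coefficients.
At the point $t_0+iy$ this means
\[ Y=y\1-\tfrac13y^3R(t_0)+O(y^5),\qquad f'=\1-y^2R(t_0)+O(y^3). \]
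Together with $\lambda^{-1}=y-\frac23H^2y^3+O(y^5)$, we get
\[ T(t_0+iy)=\1-\tfrac23y^2\big(R(t_0)+H^2\1\big)+O(y^3). \]
As $R(t_0)$ is real symmetric, $T^*T=\1$ forces $R(t_0)=-H^2\1$. The base point
$t_0$ was arbitrary.
\end{proof}

\subsection{Global structure and invariance}
\label{subsec:global}

The proof of invariance below is a boundary uniqueness argument of Reeh--Schlieder
type (cf.\ \cite[\S3]{BB99}, \cite[\S4.1]{FNO23}).

\begin{thm}\label{thm:un}
If {\rm(Un)} holds, then $M$ has constant curvature $H^2=(2\pi/\beta)^2$. If $d\geq3$,
then $M$ is isometric to $\dS^d$, and $W$ is invariant under $G:=\SO_{1,d}(\R)_e$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:local}, all timelike planes have sectional curvature $H^2$.
They form an open set, so that $M$ has constant curvature.
A timelike complete, locally symmetric Lorentzian manifold is geodesically complete
(\cite[5.2]{La88}). For $d\geq3$, the universal covering of $M$ is therefore
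\[ \dS^d=\{x\in\R^{1,d}\colon[x,x]=H^{-2}\}, \]
where $[\cdot,\cdot]$ is the Minkowski form (\cite[Ch.~8]{ON83}). The lift
$\widetilde W$ of $W$ is a two-point function satisfying (Un).

Let $g\in G$ and $V:=\widetilde W-(g\times g)^*\widetilde W$. On $\dS^d$, the map $\Psi$
is a diffeomorphism from $S(\dS^d)\times(0,\infty)$ onto
$\{(x,y)\colon y\in I^+(x)\}$. By \eqref{eq:Psi}, $V$ vanishes on this set.
By Lemma~\ref{lem:ext}, the distribution $V(\gamma_u(s),\gamma_{u'}(t))$ is the boundary
value of a function on $\cS_{\beta/2}\times\cS_{\beta/2}$ which is antiholomorphic in the
first variable and holomorphic in the second. So it vanishes identically as soon as
$\gamma_{u'}$ meets $I^+(\gamma_u(s))$ for some $s$.

Write $\gamma_u(t)=e^{Ht}k_++e^{-Ht}k_-$ with null vectors $k_\pm\in\R^{1,d}$, and
likewise $k'_\pm$ for $u'$. Unless $k_-$ and $k_+'$ are proportional,
$[\gamma_u(-t),\gamma_{u'}(t)]\to+\infty$ for $t\to\infty$, so that
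$\gamma_{u'}(t)\in I^+(\gamma_u(-t))$ for large $t$. Such pairs $(u,u')$ are dense.
By continuity $(\Gamma\times\Gamma)^*V=0$, and thus $V=0$.

It remains to see that the covering is trivial. Let $N$ be the closed group of those
isometries $g$ of $\dS^d$ which preserve the time orientation and satisfy
$\widetilde W(gx,y)=\widetilde W(x,y)$. It contains the deck group, and it is normalized
by $G$. The centralizer of $G$ in ${\rm O}_{1,d}(\R)$ is $\{\pm\1\}$, and $-\1$ reverses
time. If $N\neq\{\1\}$, then taking commutators shows $N\cap G\neq\{\1\}$. As $G$ is
simple with trivial center, $G\subseteq N$. Then $\widetilde W$ does not depend on
$x$, and $w$ is constant, contrary to (Un).
\end{proof}

\section{The geodesic KMS condition}
\label{sec:4}

Condition (KMS) does not compare different observers. In this section we show that
their temperatures and responses nevertheless agree. Together with
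Theorem~\ref{thm:un}, this completes the proof of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:kms}
Suppose that {\rm(KMS)} holds. If $\beta$ is constant, or if $d\geq3$ and {\rm(Loc)}
holds, then {\rm(Un)} holds.
\end{thm}

We assume (KMS) throughout this section. Along $\gamma_u$ we write $w_{ij}$ for the
Fourier transforms of the $\rho_{ij}$, and
\[ w=w_{00},\qquad b=(w_{0j})_{j\geq1},\qquad\tilde b=(w_{j0})_{j\geq1},\qquad
C=(w_{ij})_{i,j\geq1}. \]
All these distributions are boundary values from $\cS_{\beta(u)}$, and
$\tilde b(\tau)=\overline{b(-\tau)}$. The set $\cU:=\{u\in SM\colon w_u'\neq0\}$ is
open, non-empty and invariant under the geodesic flow. On this set, $\beta(u)$ is
determined by $w_u$. For a curve $u(\eps)$ with normal Jacobi field $\xi$, we write
$\delta$ for the derivative at $\eps=0$.

\subsection{Variation of the response}

\begin{lem}\label{lem:flat}
Let $E:=\bigcap_{t\in\R}\ker R(t)$. Then $b$ takes values in $E_\C$, $\tilde b=-b$, and
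\begin{equation}\label{eq:dw}
\delta w(\tau)=\tau\,\dot\xi(0)\cdot b(\tau).
\end{equation}
\end{lem}

\begin{proof}
Differentiating $W(\gamma_{u(\eps)}(s),\gamma_{u(\eps)}(s+\tau))=w_{u(\eps)}(\tau)$ gives
\begin{equation}\label{eq:var}
\xi(s)\cdot\tilde b(\tau)+\xi(s+\tau)\cdot b(\tau)=\delta w(\tau)
\end{equation}
for every $s$, as distributions in $\tau$. Two derivatives in $s$ lead to
\[ \xi(s)\cdot R(s)\tilde b(\tau)+\xi(s+\tau)\cdot R(s+\tau)b(\tau)=0. \]
For the Jacobi fields with $\xi(s)=0$, this says
$A(s+\tau,s)^\top R(s+\tau)b(\tau)=0$. The matrix $A(s+\tau,s)$ is invertible for small
$\tau>0$, locally uniformly in $s$. In the variables $t=s+\tau$ and $\tau$ we conclude
that, for every $t$, the distribution $R(t)b$ vanishes on an interval.
By boundary uniqueness it vanishes on $\R$. So $b$ and $\tilde b$ take values in $E_\C$.

For $v\in E$, the field $\xi(t)=tv$ is a Jacobi field, and \eqref{eq:var} shows that
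$v\cdot(b+\tilde b)=0$. Hence $\tilde b=-b$. The orthogonal projection of any Jacobi
field onto $E$ is an affine function of $t$, so that \eqref{eq:var} becomes
\eqref{eq:dw}.
\end{proof}

\begin{lem}\label{lem:a}
For $u\in\cU$ we have $b=aw'$, where $a=a(u)\in E$ depends smoothly on $u$.
If $\beta$ is constant, then $a=0$.
\end{lem}

\begin{proof}
The matrix measure $(\rho_{ij})$ is positive, so that
$|\rho_{0j}|\leq\rho_{00}+\rho_{jj}$. By Lemma~\ref{lem:bounded}, the map $u\mapsto b$ is
locally bounded in $\cS'$. It is continuous in $\cD'$, hence also in $\cS'$.
Let $u(\eps)$ be a curve in a fiber of $SM$ with initial velocity $v=\dot\xi(0)$.
By \eqref{eq:dw}, $\eps\mapsto w_{u(\eps)}$ is of class $C^1$ in $\cS'$, and so is its
spectral measure $\rho_\eps$. Choose $0\leq\chi\in C_c^\infty((0,\infty))$ with
$\int\chi\,d\rho_0>0$. The Implicit Function Theorem, applied to
$\int(e^{-\beta\omega}\chi-\check\chi)\,d\rho_\eps=0$, shows that $\beta(u(\eps))$ is
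differentiable.

Put $\mu:=\sum_jv_j\rho_{0j}$. By \eqref{eq:dw}, $\delta\rho=i\mu'$. From $\tilde b=-b$
and (KMS) we get $\check\mu=-e^{-\beta\omega}\mu$, and therefore
\[ (\mu')^\vee=-(\check\mu)'=e^{-\beta\omega}(\mu'-\beta\mu). \]
On the other hand, differentiating $\check\rho=e^{-\beta\omega}\rho$ along the curve gives
\[ i(\mu')^\vee=e^{-\beta\omega}\big(i\mu'-(\delta\beta)\,\omega\rho\big). \]
Comparing both formulas, we find $i\beta\mu=(\delta\beta)\,\omega\rho$, that is,
\[ v\cdot b=-\frac{\delta\beta}{\beta}\,w'. \]
So $b=aw'$ with a real vector $a\in E$, which vanishes if $\beta$ is constant.
It is smooth in $u$ because $a=b(h)/w'(h)$ for any test function with $w'(h)\neq0$.
\end{proof}

\subsection{Locality and constancy of the temperature}

We say that a local vector field $\ell$ on $M$ is \emph{silent} if $\nabla_\ell X=0$.

\begin{lem}\label{lem:silent}
Suppose that {\rm(Loc)} holds and that $x\in\pi(\cU)$. If $\ell$ is silent near $x$,
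then $g(\ell,\ell)=0$ at $x$.
\end{lem}

\begin{proof}
Suppose not. Choose coordinates around $x$ in which $\ell$ is a coordinate field and
$g_x$ is diagonal. The commutator $K(y,y'):=W(y,y')-W(y',y)$ does not depend on the
corresponding coordinate of $y$ or of $y'$.

If $\ell$ is spacelike, then every pair $(y,y')$ close to $(x,x)$ becomes spacelike
separated after a small fixed shift of $y$ along $\ell$. So $K=0$ near $(x,x)$.
If $\ell$ is timelike, then no non-zero causal covector annihilates $\ell$, so that
$W$ is smooth near $(x,x)$ by (Reg). Two points on different integral curves of $\ell$
can be moved along these curves to distinct points of a spacelike slice. So $K$ vanishes
on a dense set, and again $K=0$ near $(x,x)$.

For $u\in\cU$ with $\pi(u)=x$ it follows that $w_u$ is even near $0$. This contradicts
Lemma~\ref{lem:thermal}(c).
\end{proof}

\begin{lem}\label{lem:zeroth}
If $d\geq3$ and {\rm(Loc)} holds, then $a=0$ on $\cU$.
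\end{lem}

\begin{proof}
Suppose that the open, flow invariant set $\cU_1:=\{u\in\cU\colon a(u)\neq0\}$ is not
empty. For $u\in\cU_1$, let $\alpha_u$ be the covector with $\alpha_u(u)=1$ and
$\alpha_u(e)=a\cdot e$ for $e\perp u$. Since $\tilde b=-aw'$, we have as in
\eqref{eq:Psi}
\[ (\Psi^*d_xW)(u,\tau)=-w_u'(\tau)\,\alpha_u\quad\mbox{ for small }\tau>0. \]
We differentiate with respect to $u$ in the fiber, in a direction $v\perp u$. The second
point moves with velocity $A(\tau,0)v$, and $\delta w=(a\cdot v)\tau w'$. Therefore
\[ C(\tau)A(\tau,0)=-\tau w''(\tau)\,aa^\top+w'(\tau)N, \]
where the matrix $N$ is given by
\begin{equation}\label{eq:N}
e\cdot Nv=-\alpha_u(e)\alpha_u(v)-(\partial_v\alpha)_u(e).
\end{equation}
As $a\in E$, we have $A(\tau,0)a=\tau a$ and $a^\top A(\tau,0)=\tau a^\top$. With
$\widehat C:=C+w''aa^\top$ we thus obtain
\begin{equation}\label{eq:Chat}
\widehat C(\tau)A(\tau,0)=w'(\tau)N\quad\mbox{ for small }\tau>0.
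\end{equation}
For a parallel normal field $e$, put $\hat e:=e-(a\cdot e)\dot\gamma_u$. From
$b=-\tilde b=aw'$ it follows that
\begin{equation}\label{eq:hat}
\big\la(\nabla_{\hat e}X)(\gamma_u(s)),(\nabla_{\hat e}X)(\gamma_u(t))\big\ra
=e\cdot\widehat C(t-s)e.
\end{equation}

Let $c:=a\cdot\widehat Ca$. By \eqref{eq:Chat} and boundary uniqueness,
$\tau c(\tau)=(a\cdot Na)w'(\tau)$ on $\cS_\beta$. Under $\tau\mapsto i\beta-\tau$, the
function $c$ is symmetric and $w'$ is antisymmetric. Adding the equation to its
reflection gives $i\beta c=0$. By \eqref{eq:hat}, the derivative of $X$ in the direction
\[ \ell(u):=a-|a|^2u\neq0 \]
vanishes along each $\gamma_u$, $u\in\cU_1$. In a local trivialization $u=(x,\vartheta)$
of $SM$, this means that $\sum_j\ell^j(x,\vartheta)\partial_jX(x)=0$ on $\cU_1$. So
$\ell(\cdot,\vartheta)$ is silent for every fixed $\vartheta$.

Fix $x\in\pi(\cU_1)$. Linear combinations of silent fields are silent. By
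Lemma~\ref{lem:silent}, the vectors $\ell(u)$, $u\in\cU_1\cap S_xM$, span a totally
isotropic subspace, hence a null line $\R\ell_0$. Then $|a|=1$ and
\[ \alpha_u=g(\ell(u),\cdot)=\frac{g(\ell_0,\cdot)}{g(\ell_0,u)}. \]
It follows that $\partial_v\alpha=-\alpha(v)\alpha$, so that $N=0$ by \eqref{eq:N}.
By \eqref{eq:Chat} and boundary uniqueness, $\widehat C=0$ for all $u\in\cU_1$.
Since $d\geq3$, we can locally choose a smooth unit vector $e(u)$ orthogonal to $u$
and to $a(u)$. Then $\hat e=e$, and \eqref{eq:hat} produces as before a spacelike silent
field. This contradicts Lemma~\ref{lem:silent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kms}]
By Lemmas~\ref{lem:a} and \ref{lem:zeroth}, $b=0$ on $\cU$. The tangent space of $SM$ at
$u$ is spanned by the geodesic flow and the normal Jacobi fields. By \eqref{eq:dw},
$u\mapsto w_u$ is thus locally constant on $\cU$. For $u_0\in\cU$, the set
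$\{u\colon w_u=w_{u_0}\}$ is therefore open and closed in the connected manifold $SM$.
\end{proof}

\section{Klein--Gordon fields}
\label{sec:5}

For free fields, the short distance expansion allows us to work with (Th) alone.
Let $d\geq3$ and $m:=d-2$, and consider the operator $\Box-c_1-c_2\,{\rm Scal}$ with real
constants $c_1,c_2$. On a convex set we put
$\sigma(x,y)=g(\exp_x^{-1}y,\exp_x^{-1}y)$. We use the following properties of the
\emph{Hadamard form} of a two-point function (\cite{KW91,SV01}). Near the diagonal,
\begin{equation}\label{eq:had}
W=\sum_{j\geq0}U_j\,\sigma_+^{\,j-m/2}+\sum_{j\geq0}V_j\,\sigma^j\log\sigma_++r.
\end{equation}
Here both sums are finite, $r$ is of class $C^2$, and the smooth functions $U_j,V_j$ are
locally and covariantly determined by $g,c_1,c_2$. Further, $U_0=c_d\Delta^{1/2}$, where
$c_d>0$ and $\Delta$ is the van Vleck determinant. On a future directed geodesic $c$ with
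$g(\dot c,\dot c)=-\eps^2<0$, the regularized powers and the logarithm of $\sigma_+$
restrict to those of $\eps^2(-i(t-s)+0)^2$.

\subsection{The limit of null geodesics}

We let the observer approach a light ray. This is a form of Penrose's limit
(\cite{Pe76}), whose relation to analytic properties of $\Delta$ was studied in
\cite{HS08}. The finite rank argument in the following proof is familiar from harmonic
manifolds (\cite{Sz90,Ni05}).

\begin{prop}\label{prop:null}
Suppose that $W$ is of Hadamard form and satisfies {\rm(Th)}. Then $\Ric(\dot c,\dot c)$ is
a non-negative constant along every null geodesic $c$. If it is zero, then the Jacobi
operator on $\dot c^\perp/\R\dot c$ vanishes.
\end{prop}

\begin{proof}
It suffices to work on a small interval $I\ni0$, with $c$ future directed. In this proof,
$R$ and $A$ refer to the euclidean bundle $\dot c^\perp/\R\dot c$ of rank $m$. Then
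\[ \tr R=\Ric(\dot c,\dot c)\quad\mbox{ and }\quad
\Delta(c(s),c(t))=\frac{(t-s)^m}{\det A(t,s)}. \]
Choose $u_\eps\in S_{c(0)}M$ with $\eps u_\eps\to\dot c(0)$ for $\eps\to0$. The
distributions $w_\eps(\tau):=\eps^mw_{u_\eps}(\eps\tau)$ are $\beta_\eps$-thermal for
$\beta_\eps=\beta(u_\eps)/\eps$. By \eqref{eq:had},
\begin{equation}\label{eq:limit}
w_\eps(t-s)\to c_d\,\Delta(c(s),c(t))^{1/2}(-i(t-s)+0)^{-m}
\quad\mbox{ in }\quad\cD'(I\times I).
\end{equation}
Hence $\det A(t,s)=D(t-s)$ for a smooth real function $D$, and $D(\tau)/\tau^m$ is even
because $A(s,t)=-A(t,s)^\top$. The determinant is a finite sum of products of a function
of $t$ and a function of $s$. So the derivatives of $D$ span a finite-dimensional space
near $0$, and $D$ agrees there with an exponential polynomial, which we also call $D$.

By Lemma~\ref{lem:bounded}, we may pass to a sequence for which $w_\eps\to w_0$ in $\cS'$
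and $\beta_\eps\to\beta_0\in[0,\infty]$. If $\beta_0=0$, then $w_0$ is even, which
contradicts \eqref{eq:limit}. If $0<\beta_0<\infty$, then $w_0$ is $\beta_0$-thermal.
If $\beta_0=\infty$, then its spectral measure is supported in $[0,\infty)$. In both
cases $w_0$ extends holomorphically to $\cS_{\beta_0}$. By \eqref{eq:limit} and boundary
uniqueness,
\begin{equation}\label{eq:square}
w_0(\tau)^2\,\tau^mD(\tau)=(-1)^mc_d^2\quad\mbox{ on }\quad\cS_{\beta_0}.
\end{equation}

Suppose that $\beta_0<\infty$. The even function $\tau^mD(\tau)$ is then invariant under
$\tau\mapsto i\beta_0-\tau$, hence periodic. Write it as $\sum_jq_j(\tau)e^{\mu_j\tau}$ with
polynomials $q_j$ and distinct $\mu_j$. Periodicity forces each $q_j$ to be constant.
But each $q_j$ is divisible by $\tau^m$, so that $D=0$, which is absurd.

So $\beta_0=\infty$, and by \eqref{eq:square} all zeros of $D$ are real. Hadamard's
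Factorization Theorem gives $D(\tau)=\tau^m\prod_j(1-\tau^2/\tau_j^2)$ with $\tau_j>0$,
where the product may be empty. We compare this with
\[ \frac{A(s+\tau,s)}{\tau}=\1-\frac{\tau^2}6R(s)-\frac{\tau^3}{12}\dot R(s)
+\tau^4\Big(\frac{R(s)^2}{120}-\frac{\ddot R(s)}{40}\Big)+O(\tau^5). \]
The quadratic terms of the determinant show that $\tr R(s)=6\sum_j\tau_j^{-2}$ is a
non-negative constant. If it vanishes, then $D(\tau)=\tau^m$, while the quartic term of
$\log(D(\tau)/\tau^m)$ is $-\frac1{180}\tau^4\tr R(s)^2$. As $R(s)$ is symmetric, it is zero.
\end{proof}

\subsection{Rigidity}

The following condition says that matter dilutes along some light rays:
\begin{itemize}
\item[(Dil)] There is a non-empty open set of null vectors whose maximal geodesics $c$
satisfy $\inf_t\Ric(\dot c(t),\dot c(t))\leq0$.
\end{itemize}
It holds, for instance, if the vacuum Einstein equations with any cosmological constant
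are satisfied on some non-empty open subset of $M$.

\begin{thm}\label{thm:kg}
Let $d\geq3$. Suppose that $M$ satisfies {\rm(Dil)}, and that $W$ is of Hadamard form and
satisfies {\rm(Th)}.
\begin{itemize}
\item[\rm(a)] $M$ has constant curvature.
\item[\rm(b)] Suppose in addition that $M$ is simply connected and globally hyperbolic, and
that $W$ has the canonical commutator of the Klein--Gordon field. Then {\rm(Un)} holds,
and hence the conclusion of {\rm Theorem~\ref{thm:main}}.
\end{itemize}
\end{thm}

\begin{proof}
(a) Let $\mathcal N$ be the interior of $\{k\colon\Ric(k,k)=0\}$ in the bundle of non-zero
null vectors. By Proposition~\ref{prop:null} and (Dil), it is non-empty and invariant
under the geodesic flow. For $d\geq3$, a quadratic form that vanishes on an open piece
of the null cone vanishes on the whole cone. So $\mathcal N$ is a union of fibers.
Any two points of $M$ are joined by a broken null geodesic, so that $\mathcal N$ contains
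all null vectors. By Proposition~\ref{prop:null}, the curvature tensor then vanishes on all
degenerate planes. This implies that the sectional curvature is constant at each point
(\cite[Prop.~8.28]{ON83}), hence constant by Schur's Lemma.

(b) By \cite{La88}, $M$ is a complete, simply connected space of constant curvature. Its
time orientation preserving isometries act transitively on $SM$. They preserve the
commutator and the singular terms in \eqref{eq:had}. In particular, if $\rho_u$ is the
spectral measure of $w_u$, then $\rho_u-\check\rho_u$ does not depend on $u$.
Its restriction $\mu$ to $(0,\infty)$ is positive and non-zero. Detailed balance gives
\[ \rho_u=\mu+\nu_u,\quad\mbox{ where $\nu_u\geq0$ is even and }\quad
\nu_u|_{(0,\infty)}=\frac{\mu}{e^{\beta(u)\omega}-1}. \]
The measure $\nu_u$ may have an atom at $0$. All its moments are finite because it
agrees with $\rho_u$ on $(-\infty,0]$.

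Fix $x\in M$. For $u,u'\in S_xM$ and small $\tau$, \eqref{eq:had} yields
\[ \int_\R e^{i\omega\tau}\,d(\nu_u-\nu_{u'})(\omega)
=r(x,\exp_x\tau u)-r(x,\exp_x\tau u'). \]
So the total mass of $\nu_u$ is constant on $S_xM$, and its second moment is a quadratic
form in $u$ plus a constant. The first fact shows that $\beta(u)$ is bounded away from
zero on $S_xM$. The second moment is therefore bounded. A quadratic form that is bounded
on $S_xM$ vanishes on the null cone, hence is a multiple of $g_x$. So the second moment
is constant. As it is strictly decreasing in $\beta(u)$, the function $\beta$ is constant on
$S_xM$. The total mass then determines the atom at $0$, so that $w_u$ is constant on $S_xM$.

Finally, $w_u$ is invariant under the geodesic flow, and any two points are joined by a
broken timelike geodesic whose segments may have either time orientation. This proves (Un).
\end{proof}

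\section{Outlook: The role of the hypotheses}
\label{sec:6}

\begin{ex}
(a) \emph{Positive temperature is needed.} The Minkowski vacuum of a free field has the
same response on all timelike geodesics, with $\beta=\infty$.

(b) \emph{One congruence of observers is not enough.} A Gibbs state of a massive free field
on an ultrastatic spacetime with compact slices is thermal along all static geodesics.

(c) \emph{Locality is needed in Theorem~\ref{thm:kms}.} Let $M=\dS^p\times N$, where $N$ is a
complete, connected Riemannian manifold of positive dimension, and pull back a Bunch--Davies
two-point function from $\dS^p$. A unit speed timelike geodesic projects to a timelike
geodesic of some speed $v\geq1$, and parallel fields project to parallel fields. So (KMS)
holds with $\beta=2\pi/(Hv)$, but (Loc) fails.

(d) \emph{So is $d\geq3$.} On two-dimensional Minkowski space, the thermal chiral current
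\[ W(x,y)=-\sinh^{-2}\big((y^0-y^1)-(x^0-x^1)+i0\big) \]
satisfies (Loc) and (KMS) with $\beta(u)=\pi/(u^0-u^1)$.
\end{ex}

\begin{prob}\label{prob:1}
Can (Dil) be removed from Theorem~\ref{thm:kg}? By Proposition~\ref{prop:null}, in a
counterexample $\Ric(k,k)$ would be a positive constant along each geodesic in an open dense
set of null geodesics. More generally, do (Th) and (Loc) force constant curvature for an
arbitrary two-point function in dimension $d\geq3$?
\end{prob}

\end{document}
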